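\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title{Weighted Lagrangian Submanifolds\\ and Oh's Volume Conjecture in the Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oh conjectured that a product of round circles in $\C^N$ has the least volume among its
Hamiltonian images. We prove this inequality, with a constant tending to the sharp one as
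$N\to\infty$, for all isotopies of mean field type. If the Hamiltonian is $N$ times a
function of $d$ averages of one-particle observables, with bounded derivatives, then it
cannot multiply the volume of a product torus by less than $1-CdN^{-1/16}$. No smallness
or symmetry is assumed. The same holds for torus orbits in $\C P^{N-1}$, including the
Clifford torus. The corresponding statement for hyperbolic circles is false. For an
arbitrary closed Lagrangian submanifold $L$, we show that the volume of $L^N$ under a
symmetric mean field isotopy is governed by Weinstein's symplectic space $\I_w$ of
weighted Lagrangian submanifolds. Its growth rate is the supremum of the entropy over a
Hamiltonian image of a fiber of $\I_w$, and an intersection theorem bounds this rate from
below. The exact conjecture for the Clifford torus in a fixed dimension $N\geq3$ is not
settled here.
\end{abstract}

\noindent\emph{Key words:} weighted Lagrangian submanifolds; isodrasts; Hamiltonian volume
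minimization; Clifford torus; mean field limit

\noindent\emph{2020 Mathematics Subject Classification:} 53D12; 53C42; 58D10

\section{Introduction}

A Hamiltonian isotopy of the plane preserves the area enclosed by a loop. The isoperimetric
inequality therefore says that a round circle is the shortest loop in its Hamiltonian orbit.
For a Lagrangian submanifold of any dimension such an orbit is called an \emph{isodrast},
and a compatible metric turns each isodrast into an isoperimetric problem:

\begin{center}
\begin{tabular}{|l||l|}
\hline
\textbf{Ambient space} & \textbf{Known or expected minimizer}\\ \hline\hline
$\C$ & round circle (known)\\ \hline
$\C P^{n}$ & $\R P^{n}$ (known, see \cite{Oh1})\\ \hline
$\C^N$ & Clifford torus $S^1\times\cdots\times S^1$ (expected)\\ \hline
$\C P^{N-1}$ & Clifford torus $\{|z_1|=\cdots=|z_N|\}$ (expected)\\ \hline
\end{tabular}
\end{center}

In 1990 and 1993 Oh \cite{Oh1,Oh2} showed that the Clifford torus in $\C P^{N-1}$, and every
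product of round circles in $\C^N$, is stable under Hamiltonian deformations. He conjectured
that they minimize volume in their isodrasts. The closest results on this problem are the
following:
\begin{itemize}\itemsep=0pt
\item there are lower bounds valid on the whole isodrast, but their ratio to the conjectured
value tends to $0$ as $N\to\infty$ (Viterbo 2000 \cite{Viterbo}, Goldstein 2003
\cite{Goldstein}, Alston 2011 \cite{Alston});
\item in dimension at least three the conjecture fails for most tori with unequal radii,
because Chekanov's isotopies \cite{Chekanov} carry them to smaller product tori (Viterbo
2000 \cite{Viterbo}, Iriyeh, Ono 2015 \cite{IriyehOno});
\item in $\C^2$ the Clifford torus has least area among the Hamiltonian stationary tori in
its isodrast (Anciaux 2002 \cite{Anciaux}), and a proof of the conjecture for the Clifford
torus in $\C P^2$, which uses uniformization, has recently been proposed (Luo, Ma, Yin 2026
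\cite{LuoMaYin}).
\end{itemize}
We approach the problem from the side of large $N$. We view a point of $M^N$ as a
configuration of $N$ particles in a symplectic manifold $M$, and consider Hamiltonians
\begin{equation}\label{eq:H}
H_t(z_1,\dots,z_N)=N\,A\bigg(t,\ \frac1N\sum_{j=1}^N h_j(z_j)\bigg),
\qquad h_j:M\to\R^d,
\end{equation}
where $A$ and the $h_j$ have bounded derivatives. We call these \emph{collective}. Their
flows can move every particle by a distance of order one, and can couple each particle to
all the others. They are not small perturbations, so the second variation does not control
them.

In 1990 Weinstein \cite{Weinstein} attached to each isodrast $\I$ a symplectic space $\I_w$,
whose points are members of $\I$ weighted by a density of total mass one. In 2009 Lee
\cite{Lee} constructed $\I_w$ rigorously and identified it with a reduction of Donaldson's
space of embeddings \cite{Donaldson} and with a coadjoint orbit (see also \cite{GBV}). Lee
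also exhibited it as a leaf for a Poisson algebra of functions of the form $A(\int h\rho)$.
When all the $h_j$ are equal, \eqref{eq:H} is $N$ times the value of such a function on an
empirical measure. So the isodrast of $L^N$ carries an $N$-particle approximation to the
Hamiltonian dynamics of $\I_w$.

Our first result computes volumes from this dynamics. For every closed Lagrangian
submanifold $L$, the exponential growth rate of the volume of the image of $L^N$ is the
supremum of the entropy over the image of the fiber of $\I_w\to\I$ at $L$
(Theorem~\ref{thm:entropy}). The image of the fiber always contains a submanifold weighted
by its own Riemannian volume (Theorem~\ref{thm:intersection}). Hence a minimizer $L$ has
powers $L^N$ that are minimal among their symmetric collective images, up to a factor
$e^{o(N)}$.

For products of circles our main result replaces the factor $e^{o(N)}$ by $1-o(1)$, drops
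the symmetry, and lets $d$ grow. For a product torus $T\subset\C^N$ and the time one map
$\phi$ of any collective Hamiltonian, we prove in Theorem~\ref{thm:main} that
\[
\Vol(\phi(T))\ \geq\ \big(1-C\,d\,N^{-1/16}\big)\Vol(T).
\]
Here $C$ depends only on the bounds for $A$, the $h_j$ and the radii. Thus Oh's inequality
holds with its sharp constant in the limit $N\to\infty$, uniformly in the Hamiltonian,
whenever $d=o(N^{1/16})$. The same is true in $\C P^{N-1}$ (Corollary~\ref{cor:CP}).

For the proof we observe that each particle lies on a loop in the plane, which depends on
the whole configuration. Measuring the position of each particle by arc length along its
loop gives a map of degree one from $\phi(T)$ to a flat torus. We show that this map almost
contracts volume over most of its target. The lengths of the loops are controlled by the
classical isoperimetric inequality. The motion of the loops contributes a further factor of
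order one, and we bound it by combining Wirtinger's inequality with the Lagrangian
condition. This last step has nothing to spare: for circles of radius $r$ in the hyperbolic
plane the factor can be $1/\cosh^2r$ (Example~\ref{ex:hyperbolic}).

Several ingredients are classical. The decoupling of a mean field flow goes back to Braun
and Hepp \cite{BraunHepp} and Dobrushin \cite{Dobrushin}. For singular solutions of Vlasov
equations as coadjoint motion see \cite{GHT}. The Fourier expansion of a loop is that of
Hurwitz \cite{Hurwitz}. Bounding a volume by a map to a flat torus, with Jacobian estimated
through a trace, is a method used for instance by Burago and Ivanov \cite{BuragoIvanov}.

We do not prove the exact inequality for the Clifford torus and all Hamiltonians. For
general product tori that stronger statement is false, even asymptotically
(Remark~\ref{rem:necessary}).

\subsection*{Conventions}

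Symplectic manifolds carry a compatible Riemannian metric, and products carry the product
structures. Lagrangian submanifolds are closed, connected and oriented. The space $\R^d$ has
its Euclidean norm, and derivatives are measured in the norm of multilinear maps. We write:

\smallskip
\begin{tabular}{ll}
$X_f$ & Hamiltonian vector field of $f$;\\
$\vol_L$, $\Vol(L)$ & Riemannian volume form and total volume of $L$;\\
$\mathcal P(L)$ & probability measures on $L$, with the weak topology;\\
$\mu_x$ & empirical measure $\frac1N\sum_j\delta_{x_j}$ of $x=(x_1,\dots,x_N)$;\\
$\mathcal E$ & continuous paths $[0,1]\to\R^d$, with the sup norm $\|\cdot\|_\infty$;\\
$\langle f\rangle$ & mean value of a function $f$ on $\R/2\pi\Z$;\\
$s_k(B)$ & $k$-th largest singular value of a linear map $B$;\\
$\|B\|$, $\|B\|_2$, $\|B\|_1$ & operator, Hilbert--Schmidt and trace norms of $B$.
\end{tabular}

\section{Basic definitions}

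This section collects the objects and the standard facts that we need.

\subsection{Weighted Lagrangian submanifolds}

Let $L$ be a Lagrangian submanifold of $(M,\omega)$. Its \emph{isodrast} $\I$ is its orbit
under compactly supported Hamiltonian isotopies. A \emph{weighting} of $L'\in\I$ will mean a
positive volume form $\rho$ on $L'$ with integral $1$. The pairs $(L',\rho)$ form a weakly
symplectic manifold $\I_w$ \cite[Sections 4, 5]{Lee}. We denote by $\mathcal W(L)\subset\I_w$
the fiber over $L$, that is, the set of all weightings of $L$.

\subsection{Hamiltonian functions on $\I_w$}\label{sub:Lee}

For smooth maps $h:M\to\R^d$ and $A:\R^d\to\R$ let $F(L',\rho)=A(\int_{L'}h\rho)$. The
Hamiltonian vector field of $F$ at $(L',\rho)$ is the infinitesimal action of
$X_{\xi\cdot h}$, where $\xi=\nabla A(\int_{L'}h\rho)$ \cite[Section~10]{Lee}.

\subsection{Entropy}

The \emph{entropy} of a weighted Lagrangian submanifold is
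\[
S(L',\rho):=-\int_{L'}\log\Big(\frac{\rho}{\vol_{L'}}\Big)\,\rho .
\]
The \emph{Riemannian weighting} of $L'$ is $\vol_{L'}/\Vol(L')$. Its entropy is
$\log\Vol(L')$.

\subsection{Collective Hamiltonians}

\begin{definition}\label{def:collective}
Let $Q\subset M$ be compact and let $\Lambda\geq1$. A Hamiltonian on $M^N$ of the form
\eqref{eq:H} is \emph{collective of rank $d$ with bounds $(Q,\Lambda)$} if
\begin{enumerate}\itemsep=0pt
\item[1)] each $h_j:M\to\R^d$ is smooth and supported in $Q$, and its derivatives of order
$0,\dots,6$ have norm at most $\Lambda$;
\item[2)] $A:[0,1]\times\R^d\to\R$ is smooth, and its derivatives of order $1,\dots,4$ have
norm at most $\Lambda$ on $[0,1]\times\{|y|\leq\Lambda\}$.
\end{enumerate}
It is \emph{symmetric} if all the $h_j$ are equal.
\end{definition}

Examples are sums $\sum_jf_j(z_j)$, pair interactions
$N^{-1}\sum_{j,l}f_j(z_j)g_l(z_l)$, and their analogues for more particles. Sums and smooth
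concatenations of finitely many collective Hamiltonians are collective, with larger rank
and bounds.

\subsection{Large deviations}\label{sub:LD}

Let $L$ be a closed Riemannian manifold and let $G:\mathcal P(L)\to\R$ be continuous.
Sanov's theorem and Varadhan's lemma \cite[Theorems 6.2.10, 4.3.1]{DZ} give
\begin{equation}\label{eq:Varadhan}
\lim_{N\to\infty}\frac1N\log\int_{L^N}e^{NG(\mu_x)}\vol_{L^N}
=\sup_f\Big(G(f\vol_L)-\int_Lf\log f\,\vol_L\Big),
\end{equation}
where $f$ runs over probability densities. It suffices to use smooth positive $f$. Indeed,
smoothing by the heat kernel converges weakly and, by Jensen's inequality, does not increase
$\int f\log f$.

\subsection{Hoeffding's inequality}\label{sub:Hoeffding}

Let $f_1,\dots,f_N$ be independent random variables with $|f_j|\leq b$. The probability that
$\frac1N\sum_jf_j$ differs from its expectation by more than $\delta$ is at most
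$2\exp(-N\delta^2/2b^2)$ \cite{Hoeffding}.

\section{Collective flows}

Along a trajectory of a collective Hamiltonian, the particles feel one another only through
a single path in $\R^d$. Here we show that this path depends on the initial configuration
through a map that is nearly of low rank.

\subsection*{Convention}

The letter $C$ denotes positive constants that may change from line to line. Except in
Section~\ref{sec:limit}, they depend only on $M$, $Q$ and $\Lambda$. In particular they do
not depend on $N$ or $d$.

\subsection*{Notation}

Let $H$ be as in Definition~\ref{def:collective}, let $\phi_t$ be its flow, and set
$\phi:=\phi_1$. For $\xi\in\mathcal E$ let $\psi^\xi_{j,t}$ be the flow on $M$ of the time
dependent Hamiltonian $\xi(t)\cdot h_j$, and set $\psi_j^\xi:=\psi^\xi_{j,1}$. For
$x,z\in M^N$ put
\[
m(z):=\frac1N\sum_jh_j(z_j),\qquad \xi_x(t):=\nabla_yA\big(t,m(\phi_t(x))\big).
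\]
The differential of $x\mapsto\xi_x$ will be written $\mathrm d\xi$.

\begin{proposition}\label{prop:flow}
For all $x\in M^N$, $v\in T_xM^N$ and $t\in[0,1]$,
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\phi_t(x)_j=\psi^{\xi_x}_{j,t}(x_j)$;
\item[$(b)$] $C^{-1}|v|\leq|\mathrm d\phi_t(v)|\leq C|v|$;
\item[$(c)$] $\|\xi_x\|_{C^1}\leq C$ and $\|\mathrm d\xi(v)\|_{C^2}\leq C|v|/\sqrt N$, where
the norms are those of paths on $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Hamilton's equations for $z(t)=\phi_t(x)$ are
\begin{equation}\label{eq:Hamilton}
\dot z_j=X_{\xi\cdot h_j}(z_j),\qquad \xi=\nabla_yA(t,m(z)).
\end{equation}
This gives $(a)$. It also bounds $\xi$ and each $\dot z_j$. Differentiating in $t$ then
bounds $\dot m$, $\dot\xi$, each $\ddot z_j$, and $\ddot m$, in this order.

Let $\delta$ denote the (covariant) derivative with respect to $x$ in the direction $v$. By
the Cauchy--Schwarz inequality,
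\[
|\delta\xi|\leq C|\delta m|\leq\frac CN\sum_j|\delta z_j|\leq\frac{C}{\sqrt N}\,|\delta z| .
\]
By \eqref{eq:Hamilton} we have $|\delta\dot z_j|\leq C(|\delta z_j|+|\delta\xi|)$. Hence
$|\delta\dot z|\leq C(|\delta z|+\sqrt N|\delta\xi|)\leq C|\delta z|$. Gronwall's
inequality gives $(b)$, and so $|\delta m|,|\delta\xi|\leq C|v|/\sqrt N$.

We now apply the same estimates to the time derivatives of the equations. In turn,
\begin{gather*}
|\delta\dot m|\leq\frac{C}{\sqrt N}\big(|\delta z|+|\delta\dot z|\big),\qquad
|\delta\dot\xi|\leq C\big(|\delta m|+|\delta\dot m|\big),\\
|\delta\ddot z|\leq C\big(|\delta z|+|\delta\dot z|+\sqrt N|\delta\xi|
+\sqrt N|\delta\dot\xi|\big),\\
|\delta\ddot m|\leq\frac{C}{\sqrt N}\big(|\delta z|+|\delta\dot z|+|\delta\ddot z|\big),
\qquad
|\delta\ddot\xi|\leq C\big(|\delta m|+|\delta\dot m|+|\delta\ddot m|\big).
\end{gather*}
Thus $|\delta\dot\xi|$ and $|\delta\ddot\xi|$ are at most $C|v|/\sqrt N$, which proves $(c)$.
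\end{proof}

\begin{proposition}\label{prop:rank}
Let $R$ be a linear map from $\mathcal E$ to a Euclidean space such that
$|R\eta|\leq C\sqrt N\|\eta\|_\infty$. Then $s_k(R\circ\mathrm d\xi)\leq Cd^2/k^2$ for all
$k\geq1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:flow}$(c)$ we have $\|R\circ\mathrm d\xi\|\leq C$, which settles
the case $k\leq2d$. For $k>2d$ let $q\geq1$ be the largest integer with $d(q+1)<k$. Then
$3q\geq q+2\geq k/d$. Let $\Pi$ be piecewise linear interpolation at the times
$0,1/q,\dots,1$. It has rank $d(q+1)<k$, and
$\|\eta-\Pi\eta\|_\infty\leq\|\eta\|_{C^2}/q^2$. So $R\circ\mathrm d\xi$ is within $C/q^2$ in
operator norm of the map $R\circ\Pi\circ\mathrm d\xi$, whose rank is less than $k$.
\end{proof}

\section{Volume growth and the space $\I_w$}\label{sec:limit}

We now treat symmetric Hamiltonians on the powers of an arbitrary symplectic manifold. We
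will express the volume of the image of $L^N$, to exponential order, through a Hamiltonian
flow on $\I_w$. We then bound it from below by a fixed point argument.

\subsection*{Convention}

In this section we fix $L\subset M$, a compactly supported smooth $h:M\to\R^d$, and a smooth
$A:[0,1]\times\R^d\to\R$. Constants may depend on these data. We let $\phi^{(N)}$ be the
time one map of \eqref{eq:H} with all $h_j=h$, and we drop the index $j$ from
$\psi^\xi_{j,t}$.

\begin{proposition}\label{prop:Vlasov}
For each $\mu\in\mathcal P(L)$ there is a unique $\xi_\mu\in\mathcal E$ with
\[
\xi_\mu(t)=\nabla_yA\Big(t,\int_Lh\circ\psi_t^{\xi_\mu}\,d\mu\Big).
\]
It depends continuously on $\mu$, and $\xi_{\mu_x}=\xi_x$ for $x\in L^N$.
\end{proposition}

\begin{proof}
Let $\mathcal T_\mu\xi$ denote the right hand side with $\xi$ in place of $\xi_\mu$. All
$\mathcal T_\mu\xi$ lie in one closed ball of $\mathcal E$. For $\xi,\xi'$ in this ball,
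Gronwall's inequality gives
$|\mathcal T_\mu\xi-\mathcal T_\mu\xi'|(t)\leq C\int_0^t|\xi-\xi'|$. Picard iteration
therefore has a unique fixed point. Another application of Gronwall's inequality gives
\[
\|\xi_\mu-\xi_{\mu'}\|_\infty\leq
C\sup_t\Big|\int_Lh\circ\psi_t^{\xi_\mu}\,d(\mu-\mu')\Big| .
\]
The integrands form a compact family of continuous functions, so the right hand side tends
to $0$ as $\mu'\to\mu$. Finally, $\xi_x$ solves the equation for $\mu_x$ by
Proposition~\ref{prop:flow}$(a)$.
\end{proof}

\subsection*{Notation}

Set $\psi^\mu:=\psi_1^{\xi_\mu}$, and let $J^\mu$ be the Jacobian of
$\psi^\mu:L\to\psi^\mu(L)$. It is a smooth positive function on $L$ that depends
continuously on $\mu$ in the sup norm. Put
\[
\Psi(L,\rho):=\big(\psi^\rho(L),\ \psi^\rho_*\rho\big).
\]
By Section~\ref{sub:Lee}, this is the image of $(L,\rho)$ under the time one map of the
Hamiltonian $A(t,\int h\rho)$ on $\I_w$.

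\begin{theorem}\label{thm:entropy}
The growth rate of the volume is given by
\[
\lim_{N\to\infty}\frac1N\log\Vol\big(\phi^{(N)}(L^N)\big)=\sup_{\Psi(\mathcal W(L))}S .
\]
\end{theorem}

\begin{proof}
Fix $x\in L^N$. By Proposition~\ref{prop:flow}$(a)$, the differential of $\phi^{(N)}$ on
$T_xL^N$ is $P+B$. Here $P$ is the direct sum of the differentials of $\psi^{\mu_x}|_L$ at
the points $x_j$. The second term is $B=R\circ\mathrm d\xi$, where $(R\eta)_j$ is the
derivative of $\xi\mapsto\psi^\xi_1(x_j)$ at $\xi_x$ in the direction $\eta$.
Proposition~\ref{prop:rank} gives $\|B\|_1\leq C$.

So the Gram matrices $G_0=P^TP$ and $G_1=(P+B)^T(P+B)$ satisfy $\|G_1-G_0\|_1\leq C$. Both
are bounded below by $C^{-1}$ times the identity, the second by
Proposition~\ref{prop:flow}$(b)$. Along the segment $G_\lambda$ joining them, the derivative
of $\log\det G_\lambda$ is $\tr(G_\lambda^{-1}(G_1-G_0))$, which is bounded by $C$. Hence
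the Jacobian of $\phi^{(N)}|_{L^N}$ at $x$ is within a factor $C$ of
\[
\prod_jJ^{\mu_x}(x_j)=e^{NG(\mu_x)},\qquad G(\mu):=\int_L\log J^\mu\,d\mu .
\]
The function $G$ is continuous, so \eqref{eq:Varadhan} applies. For a weighting
$\rho=f\vol_L$, the density of $\psi^\rho_*\rho$ at the point $\psi^\rho(p)$ is
$f(p)/J^\rho(p)$. Therefore $G(\rho)-\int f\log f\,\vol_L=S(\Psi(L,\rho))$.
\end{proof}

\begin{theorem}\label{thm:intersection}
The set $\Psi(\mathcal W(L))$ contains a Lagrangian submanifold with its Riemannian
weighting. Consequently
\[
\lim_{N\to\infty}\Vol\big(\phi^{(N)}(L^N)\big)^{1/N}\ \geq\ \inf_{L'\in\I}\Vol(L').
\]
\end{theorem}

\begin{proof}
The map $\mu\mapsto J^\mu\vol_L\big/\int_LJ^\mu\vol_L$ is a continuous self-map of the
compact convex set $\mathcal P(L)$. By the Schauder--Tychonoff theorem it has a fixed point
$\rho$. This $\rho$ is smooth and positive, and $\psi^\rho_*\rho$ is the Riemannian
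weighting of $L'=\psi^\rho(L)$. Its entropy is $\log\Vol(L')$, so the inequality follows
from Theorem~\ref{thm:entropy}.
\end{proof}

\begin{remark}
Take $L$ to be a round circle in the plane. If the loop $L'$ found above is not round, then
Oh's inequality holds for $\phi^{(N)}$ with an exponentially large margin once $N$ is large.
If $L'$ is round, Theorem~\ref{thm:intersection} still allows a loss $e^{-o(N)}$. The rest
of the paper rules out this loss.
\end{remark}

\section{Loops in the plane}\label{sec:loops}

From here on $M=\C$. We will give the loops $\psi_j^\xi(\{|z|=r\})$ a preferred
parametrization, and compare the tangential and normal velocities of these parametrized
loops as $\xi$ varies.

\subsection*{Notation}

Fix one of the functions $h_j$ and a radius $r\in[\Lambda^{-1},\Lambda]$, and omit the index
$j$. Let $\gamma_\xi(\theta):=\psi^\xi(re^{i\theta})$. This loop encloses signed area
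$\pi r^2$ and has rotation number one. So we can write
\[
\gamma_\xi'(\theta)=i\,|\gamma_\xi'(\theta)|\,e^{i(\theta+b_\xi(\theta))},
\]
where the real periodic function $b_\xi$ is continuous in $\xi$ and $b_0=0$. Put
\[
s=s(\xi):=\langle|\gamma_\xi'|\rangle,\qquad
u_\xi(\theta):=a(\xi)+\frac1s\int_0^\theta|\gamma_\xi'|,\qquad
c_\xi:=\gamma_\xi\circ u_\xi^{-1},
\]
with a constant $a(\xi)\in\R$ that we now choose. The loop $c_\xi$ has constant speed $s$,
and its unit tangent is
\[
\mathbf t(u)=i\,e^{i(u+\beta(u))},\qquad\text{where}\quad
\beta(u_\xi(\theta))=\theta+b_\xi(\theta)-u_\xi(\theta).
\]
Changing $a(\xi)$ by a constant changes $\langle\beta\rangle$ by the opposite constant. We
fix $a(\xi)$ by requiring
\begin{equation}\label{eq:gauge}
\langle\beta\rangle=0 .
\end{equation}
In particular $u_0(\theta)=\theta$. For $\eta\in\mathcal E$ define real functions
$\tau=\tau_{\xi,\eta}$ and $\nu=\nu_{\xi,\eta}$ of $u$ by
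\[
\frac{d}{d\lambda}\Big|_{\lambda=0}c_{\xi+\lambda\eta}=(\tau+i\nu)\,\mathbf t .
\]
They are linear in $\eta$. Finally, set $\sigma(\xi):=\log(s(\xi)/r)$.

\begin{proposition}\label{prop:loops}
Let $\xi$ and $\eta$ range over a ball of radius $C$ in $\mathcal E$. Then
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\tau$ and $\nu$ are bounded by $C$, and are $C$-Lipschitz functions of
$(\xi,\eta)$ in the sup norm;
\item[$(b)$] $0\leq\sigma\leq C$;
\item[$(c)$] $|\langle\tau\nu\rangle|\leq C\sigma^{1/4}$ and
$\langle\tau^2\rangle\leq\langle\nu^2\rangle+C\sigma^{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vector field $X_{\xi(t)\cdot h}$ is linear in $\xi$ and has five bounded spatial
derivatives. By the variational equations and Gronwall's inequality, the derivatives of
$\gamma_\xi(\theta)$ in $(\xi,\theta)$ up to order five are bounded, and
$|\gamma_\xi'|\geq C^{-1}$. The formulas above then show that $C^{-1}\leq s\leq C$, and that
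the derivatives of $c_\xi(u)$ in $(\xi,u)$ up to order three are bounded. This gives $(a)$
and the upper bound in $(b)$.

Expand $c_\xi=\sum_{p\in\Z}c_pe^{ipu}$. The speed and the area give
$s^2=\sum p^2|c_p|^2$ and $r^2=\sum p|c_p|^2$. Hence
\[
s^2-r^2=\sum_p(p^2-p)|c_p|^2\geq\frac12\sum_{p\neq1}p^2|c_p|^2
=\frac12\big\langle|g|^2\big\rangle,\qquad g:=se^{i\beta}-c_1 .
\]
So $\sigma\geq0$. Moreover $|g'|=s|\beta'|$, the function $g''$ is bounded, and
$\langle|g'|^2\rangle=-\langle g''\bar g\rangle$. Since $s^2-r^2\leq C\sigma$, we get
\begin{equation}\label{eq:round}
\big\langle\beta'^2\big\rangle^{1/2}\leq C\sigma^{1/4}.
\end{equation}

Next we differentiate the identity $c_\xi'=s\mathbf t$ in the direction $\eta$, writing
$\delta$ for this derivative. Since $\mathbf t'=i(1+\beta')\mathbf t$, the components along
$\mathbf t$ and $i\mathbf t$ are
\[
\tau'-(1+\beta')\nu=\delta s,\qquad \nu'+(1+\beta')\tau=s\,\delta\beta .
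\]
The enclosed area is constant, so $\langle\nu\rangle=0$. By \eqref{eq:gauge} we also have
$\langle\delta\beta\rangle=0$. Taking means in the two equations, we find
\[
\tau'=\nu+e\quad\text{with}\quad e:=\beta'\nu-\langle\beta'\nu\rangle,\qquad\text{and}\qquad
\langle\tau\rangle=-\langle\beta'\tau\rangle .
\]
By $(a)$ and \eqref{eq:round}, both $\langle e^2\rangle^{1/2}$ and $|\langle\tau\rangle|$ are
at most $C\sigma^{1/4}$. Now
$\langle\tau\nu\rangle=\langle\tau\tau'\rangle-\langle\tau e\rangle=-\langle\tau e\rangle$,
which gives the first half of $(c)$. The second half follows from Wirtinger's inequality
$\langle\tau^2\rangle\leq\langle\tau\rangle^2+\langle\tau'^2\rangle$.
\end{proof}

\section{A determinant inequality for Lagrangian subspaces}

An orthonormal basis of a Lagrangian subspace of $\C^N$ is a unitary matrix $X+iY$. Then
$YX^T$ is symmetric and $\|X\|_2^2+\|Y\|_2^2=N$. If $K$ is real and skew-symmetric with
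$\|K\|\leq1$, it follows that $\|X-KY\|_2^2=\|X\|_2^2+\|KY\|_2^2\leq N$. Hence
$|\det(X-KY)|\leq1$. By Proposition~\ref{prop:loops}$(c)$, the map $\nu\mapsto\tau$ at a
round circle is such a contraction. We need an approximate form of this inequality whose
error is independent of $N$.

\begin{proposition}\label{prop:det}
Let $X,Y,Z$ be real $N\times N$ matrices with $X+iY$ unitary, and let $B,\varepsilon>0$.
Suppose that $s_k(Y)\leq B/k^2$ and $s_k(Z)\leq B/k^2$ for all $k$, and that
\[
|Yv\cdot Zv|\leq\varepsilon,\qquad |Zv|^2\leq|Yv|^2+\varepsilon
\]
for all unit vectors $v\in\R^N$. Then
\[
|\det(X-Z)|\leq\exp\Big(4\sqrt B\,\big(\varepsilon^{1/4}+\varepsilon^{3/4}\big)\Big).
\]
\end{proposition}

\begin{proof}
Apply $\log x\leq(x^2-1)/2$ to the singular values of $X-Z$. Since
$\|X\|_2^2=N-\|Y\|_2^2$, this gives
\begin{equation}\label{eq:trace}
\log|\det(X-Z)|\leq\tfrac12\tr\big(Z^TZ-Y^TY\big)-\tr\big(X^TZ\big).
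\end{equation}
The $k$-th largest eigenvalue of $Z^TZ-Y^TY$ is at most $\varepsilon$. By the minimax
principle it is also at most $s_k(Z)^2$. Therefore
\begin{equation}\label{eq:first}
\tr\big(Z^TZ-Y^TY\big)\leq\int_0^\infty\min\big(\varepsilon,B^2x^{-4}\big)\,dx
=\tfrac43\sqrt B\,\varepsilon^{3/4}.
\end{equation}

For the second trace we diagonalize $W:=X+iY$. The matrix $W^TW$ is symmetric and unitary,
so its real and imaginary parts commute. Thus $W^TW=OD^2O^T$ with $O$ real orthogonal and
$D=\operatorname{diag}(e^{i\alpha_a})$. The matrix $WOD^{-1}$ is both unitary and complex
orthogonal, hence real. So there are orthonormal bases $(v_a)$ and $(e_a)$ of $\R^N$ with
\[
Xv_a=\cos\alpha_a\,e_a,\qquad Yv_a=\sin\alpha_a\,e_a .
\]
The numbers $|\sin\alpha_a|$ are the singular values of $Y$. We split
$\tr(X^TZ)=\sum_aXv_a\cdot Zv_a$ into two parts.

At most $\sqrt B\,\varepsilon^{-1/4}$ indices have $|\sin\alpha_a|\geq\sqrt\varepsilon$. For
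each of them
\[
|Xv_a\cdot Zv_a|\leq\frac{|Yv_a\cdot Zv_a|}{|\sin\alpha_a|}\leq\sqrt\varepsilon .
\]
Together they contribute at most $\sqrt B\,\varepsilon^{1/4}$ in absolute value.

Let $P$ be the orthogonal projection onto the span of the remaining $v_a$. Then
$\|YP\|\leq\sqrt\varepsilon$, and so $\|ZP\|\leq\sqrt{2\varepsilon}$. Since $\|X\|\leq1$,
these indices contribute
\[
\big|\tr\big(X^TZP\big)\big|\leq\|ZP\|_1
\leq\int_0^\infty\min\big(\sqrt{2\varepsilon},Bx^{-2}\big)\,dx
\leq3\sqrt B\,\varepsilon^{1/4}.
\]
Inserting these two bounds and \eqref{eq:first} in \eqref{eq:trace} proves the claim.
\end{proof}

\section{The volume of product tori}

We can now prove the main result. We then pass to projective space, and finish by showing
where the hypotheses are needed.

\begin{theorem}\label{thm:main}
For every compact $Q\subset\C$ and every $\Lambda\geq1$ there is a constant $C$ with the
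following property. Let $N,d\geq1$, let $r_1,\dots,r_N\in[\Lambda^{-1},\Lambda]$, and let
\[
T=\big\{z\in\C^N\mid|z_j|=r_j\text{ for all }j\big\}.
\]
If $\phi$ is the time one map of a collective Hamiltonian of rank $d$ with bounds
$(Q,\Lambda)$, then
\[
\Vol(\phi(T))\geq\big(1-C\,d\,N^{-1/16}\big)\Vol(T).
\]
\end{theorem}

\begin{proof}
By enlarging $C$, we may assume that $dN^{-1/16}$ is smaller than any given constant
depending on $Q$ and $\Lambda$. Write $L:=\phi(T)$ and $\mathbb T:=(\R/2\pi\Z)^N$, the latter
with its standard metric. We attach an index $j$ to the objects of Section~\ref{sec:loops}
built from $h_j$ and $r_j$. In particular the loop $c_{j,\xi}$ has speed
$r_je^{\sigma_j(\xi)}$.

\emph{Step 1: a map of degree one.} For $x=(r_je^{i\theta_j})_j\in T$ and $z=\phi(x)$ define
\[
U:L\to\mathbb T,\qquad U(z)_j:=u_{j,\xi_x}(\theta_j).
\]
This map is smooth. Replacing $\xi_x$ by $\lambda\xi_x$, $0\leq\lambda\leq1$, gives a
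homotopy from the diffeomorphism $z\mapsto\theta$ to $U$. So $U$ is onto. By
Proposition~\ref{prop:flow}$(a)$,
\begin{equation}\label{eq:z}
z_j=c_{j,\xi_x}\big(U(z)_j\big).
\end{equation}

\emph{Step 2: most points of $\mathbb T$ are good samples.} Let $\mathcal K\subset\mathcal E$
be the set of paths whose sup norm and Lipschitz constant are at most $C_0$. By
Proposition~\ref{prop:flow}$(b,c)$ we can choose $C_0=C_0(Q,\Lambda)$ so that $\mathcal K$
contains every $\xi_x$, and also contains
\[
\eta(v):=\sqrt N\,\mathrm d\xi\big(\mathrm d\phi^{-1}(v)\big)
\]
for every unit vector $v$ tangent to $L$. For $\xi,\eta\in\mathcal K$ consider the two
families of functions
\[
f_j=\tau_{j,\xi,\eta}\,\nu_{j,\xi,\eta}\qquad\text{and}\qquad
f_j=\tau_{j,\xi,\eta}^2-\nu_{j,\xi,\eta}^2 .
\]
By Proposition~\ref{prop:loops}$(a)$ they are bounded by $C$ and are $C$-Lipschitz in
$(\xi,\eta)$.

Let $\delta:=N^{-1/4}$. The set $\mathcal K$ has a $C\delta$-net with at most $e^{Cd/\delta}$
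elements. Indeed, it is enough to specify a path to accuracy $\delta$ at the multiples of
$\delta$. There are $(C/\delta)^d$ choices at time $0$, and $C^d$ choices at each later
time. Choose $u\in\mathbb T$ uniformly at random, and apply Section~\ref{sub:Hoeffding} to
both families at each pair of points of the net. We obtain a closed set
$\mathcal G\subset\mathbb T$ such that
\begin{equation}\label{eq:sample}
\Big|\frac1N\sum_j\big(f_j(u_j)-\langle f_j\rangle\big)\Big|\leq CN^{-1/4}
\qquad\text{for all }u\in\mathcal G\text{ and all }\xi,\eta\in\mathcal K,
\end{equation}
and whose complement has probability at most
\[
4\exp\big(CdN^{1/4}-N^{1/2}/C\big)\leq C/N .
\]
The last inequality uses $d\leq N^{1/16}$.

\emph{Step 3: the differential of $U$.} Fix $z=\phi(x)\in L$ with $u:=U(z)\in\mathcal G$,
and write $\xi:=\xi_x$. Identify $T_zL$ with $\R^N$ by an orthonormal basis. Define real
matrices $X$ and $Y$ by
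\[
\big((X+iY)v\big)_j:=\mathrm dz_j(v)\big/\mathbf t_j(u_j).
\]
Since $T_zL$ is Lagrangian and $|\mathbf t_j|=1$, the matrix $X+iY$ is unitary.
Differentiating \eqref{eq:z} gives
\begin{equation}\label{eq:XYZ}
(Yv)_j=\frac{\nu_{j,\xi,\eta(v)}(u_j)}{\sqrt N},\qquad
\big((X-Z)v\big)_j=r_je^{\sigma_j(\xi)}\,\mathrm dU(v)_j,
\end{equation}
where
\[
(Zv)_j:=\frac{\tau_{j,\xi,\eta(v)}(u_j)}{\sqrt N}.
\]
Each of $Y$ and $Z$ has the form $R\circ\mathrm d\xi\circ\mathrm d\phi^{-1}$, with
$|R\eta|\leq C\sqrt N\|\eta\|_\infty$. By Propositions~\ref{prop:flow}$(b)$
and~\ref{prop:rank}, their singular values satisfy $s_k\leq Cd^2/k^2$.

Let $\bar\sigma:=\frac1N\sum_j\sigma_j(\xi)$. For a unit vector $v$, the numbers $Yv\cdot Zv$
and $|Zv|^2-|Yv|^2$ are the averages $\frac1N\sum_jf_j(u_j)$ of Step 2, taken with
$\eta=\eta(v)$. We apply \eqref{eq:sample}, then Proposition~\ref{prop:loops}$(c)$, then the
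concavity of $\sigma\mapsto\sigma^{1/4}$. This gives
\[
|Yv\cdot Zv|\leq\varepsilon,\qquad|Zv|^2\leq|Yv|^2+\varepsilon,\qquad
\varepsilon:=C\big(N^{-1/4}+\bar\sigma^{1/4}\big).
\]

\emph{Step 4: the Jacobian.} Since $\varepsilon\leq C$, Proposition~\ref{prop:det} with
$B=Cd^2$ gives $|\det(X-Z)|\leq\exp(Cd\varepsilon^{1/4})$. By \eqref{eq:XYZ},
\[
|\det\mathrm dU|\prod_jr_j=e^{-N\bar\sigma}\,|\det(X-Z)|
\leq\exp\Big(-N\bar\sigma+CdN^{-1/16}\big(1+(N\bar\sigma)^{1/16}\big)\Big).
\]
We have $\bar\sigma\geq0$ and $(N\bar\sigma)^{1/16}\leq1+N\bar\sigma$, and we have assumed
that $CdN^{-1/16}\leq1$. So the terms containing $N\bar\sigma$ have a nonpositive sum, and
\[
|\det\mathrm dU|\prod_jr_j\leq\exp\big(CdN^{-1/16}\big)\qquad\text{on }U^{-1}(\mathcal G).
\]
Since $U$ is onto, the area formula gives
\[
(2\pi)^N\Big(1-\frac CN\Big)\leq\Vol(\mathcal G)
\leq\int_{U^{-1}(\mathcal G)}|\det\mathrm dU|\,\vol_L
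\leq\frac{\exp(CdN^{-1/16})}{\prod_jr_j}\,\Vol(L).
\]
As $\Vol(T)=(2\pi)^N\prod_jr_j$, the theorem follows.
\end{proof}

View $\C P^{N-1}$ as the quotient of the sphere $\sum_j|z_j|^2=\sum_jr_j^2$ by the circle of
unit scalars. Then $\overline T:=T/S^1$ is a Lagrangian torus orbit. It is the Clifford torus
when the radii are equal.

\begin{corollary}\label{cor:CP}
In Theorem~\ref{thm:main}, suppose that the Hamiltonian is invariant under the unit scalars,
and let $\bar\phi$ be the induced Hamiltonian diffeomorphism of $\C P^{N-1}$. Then, in the
Fubini--Study metric,
\[
\Vol\big(\bar\phi(\overline T)\big)\geq\big(1-C\,d\,N^{-1/16}\big)\Vol\big(\overline T\big).
\]
\end{corollary}

\begin{proof}
The flow preserves the sphere and commutes with the circle action. So $T$ and $\phi(T)$ are
the preimages of $\overline T$ and $\bar\phi(\overline T)$ under the Hopf map. This map is a
Riemannian submersion whose fibers all have the same length. Hence the two volume ratios
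agree.
\end{proof}

\begin{remark}\label{rem:necessary}
Theorem~\ref{thm:main} cannot be extended to all Hamiltonians with bounded derivatives. By
\cite{Chekanov}, the product torus in $\C^3$ whose factors enclose areas $1,2,3$ is
Hamiltonian isotopic to the one with areas $1,2,2$. Let this isotopy act on three of the $N$
coordinates. It multiplies the volume by $\sqrt{2/3}$ for every $N$. This is the kind of
counterexample given in \cite{Viterbo,IriyehOno}. It couples a few coordinates strongly, and
the theorem shows that no fixed loss can be obtained from a collective coupling of rank
$o(N^{1/16})$.
\end{remark}

The final example shows that the sharp constant depends on the curvature of the plane. In
particular it is not a formal consequence of the minimality of the circle, in contrast with
Theorem~\ref{thm:intersection}.

\begin{example}\label{ex:hyperbolic}
Let $M=\{y_0^2-y_1^2-y_2^2=1,\ y_0>0\}$ be the hyperbolic plane. Let $L$ be the circle of
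radius $r$ about $(1,0,0)$, which is the shortest loop in its isodrast. Take the symmetric
Hamiltonian with
\[
h=(y_1,y_2),\qquad A(m)=\frac{\pi|m|^2}{2\cosh r}.
\]
The number $|m|$ is conserved, so trajectories starting on $L^N$ keep all particles in a
fixed bounded region. We cut off $h$ outside this region. We claim that
\[
\lim_{N\to\infty}\frac{\Vol\big(\phi^{(N)}(L^N)\big)}{\Vol(L^N)}=\frac1{\cosh^2r}<1 .
\]

The functions $y_0,y_1,y_2$ generate the isometries of $M$, and their averages satisfy a
closed system of differential equations. So $\psi^\mu$ acts on $L$ as an isometry, which
depends smoothly on $\int(y_0,y_1,y_2)\,d\mu$. The Gram matrix of $\mathrm d\phi^{(N)}$ on
$T_xL^N$ therefore differs from the identity by a matrix of bounded rank. By the identity
$\det(I+PR)=\det(I+RP)$, its determinant is the value at $\mu_x$ of a continuous function on
$\mathcal P(L)$ that does not depend on $N$. By the law of large numbers, the limit above is
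the Jacobian of the flow linearized at the uniform measure. This linearization acts on
square integrable tangential displacements $a(\theta)$ of the particles.

At the uniform measure $m$ stays equal to $0$, and the mean of $\{y_1,y_2\}$ is
$\pm\cosh r$. So $\delta m$ rotates with angular velocity $\pi$, and
$\delta m(1)=-\delta m(0)$. If $a$ is orthogonal to $\cos\theta$ and $\sin\theta$, then
$\delta m=0$ and $a$ is unchanged. If $a$ is a combination of $\cos\theta$ and $\sin\theta$,
the flow adds to it a Killing field $X_{g\cdot h}$, $g\in\R^2$, whose contribution to
$\delta m$ is $-2\,\delta m(0)$. In geodesic polar coordinates
$h=\sinh r\,(\cos\theta,\sin\theta)$. Hence the tangential and normal parts of this field
along $L$ are first harmonics with amplitudes in the ratio $\cosh r:1$, and they contribute
equally to $\delta m$. The tangential part is therefore $-a$. What remains is a normal
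displacement whose norm is that of $a$ divided by $\cosh r$. Two orthogonal directions are
contracted in this way, which proves the claim.
\end{example}

\end{document}
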